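\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\del}{\partial}
\newcommand{\olM}{\overline{M}}
\newcommand{\fb}{{\mathrm{fb}}}
\newcommand{\fc}{{\mathrm{fc}}}
\newcommand{\IH}{I\!H}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\Img}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{An elementary proof of the Hodge theorems for\\ fibred boundary and fibred cusp metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hausel, Hunsicker and Mazzeo expressed the space of $L^2$ harmonic forms of a
fibred boundary or fibred cusp metric in terms of the intersection cohomology
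of a compactification. We give a short proof of their theorems, valid in every
degree and for every fibration, with no Witt condition. It needs no
pseudodifferential calculus, no Fredholm theory on the noncompact manifold and
no decay estimate for harmonic forms. Instead, we mollify a closed $L^2$ form
along the cross-section of the end and integrate it radially. This makes it
translation invariant near infinity, up to the differential of a form whose
growth is slow enough for Stokes' theorem. Poincar\'e duality then gives the
result.
\end{abstract}

\section{Introduction}

Let $L^2\calH^k(M,g)$ denote the space of $L^2$ harmonic $k$-forms, or Hodge
cohomology, of a complete Riemannian manifold. For closed manifolds this is de
Rham cohomology, but in general it depends on the geometry at infinity. It was
computed for cylindrical ends by Atiyah, Patodi and Singer \cite{APS}, and for
many warped product ends by Zucker \cite{Z}. Hausel, Hunsicker and Mazzeo
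\cite{HHM} computed it for two large classes of metrics whose ends are modelled
on a fibration; these include the ALE, ALF and ALG gravitational instantons.
The purpose of this paper is to give an elementary proof of their results.

Let $M$ be the interior of a compact $n$-dimensional manifold $\olM$ whose
boundary $Y$ is the total space of a fibre bundle $\phi:Y\to B$ with fibre $F$.
Put $b=\dim B$ and $f=\dim F$, so that $n=b+f+1$. None of these manifolds need
be connected or orientable. Fix a collar of $Y$ with boundary defining function
$x$, a metric $h$ on $B$, and a symmetric two-tensor $\kappa$ on $Y$ which is
positive definite along the fibres. A smooth metric $g$ on $M$ is
\begin{itemize}
\item a \emph{fibred boundary metric} if near $Y$ it is quasi-isometric to
\[
g_\fb=\frac{dx^2}{x^4}+\frac{\phi^*h}{x^2}+\kappa;
\]
\item a \emph{fibred cusp metric} if near $Y$ it is quasi-isometric to
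\[
g_\fc=\frac{dx^2}{x^2}+\phi^*h+x^2\kappa .
\]
\end{itemize}
Collapsing each fibre of $\phi$ to a point turns $\olM$ into a stratified space
$X=M\cup B$. Its intersection cohomology groups $\IH^*_j(X,B)$, $j\in\ZZ$, are
indexed as in \cite{HHM} and are recalled in \S2.2. The theorems to be proved
are the following.

\begin{theorem}[{\cite[Theorem 1]{HHM}}]\label{th:fb}
If $g$ is a fibred boundary metric, then for $0\le k\le n$ there is a natural
isomorphism
\[
L^2\calH^k(M,g)\cong
\begin{cases}
\Img\big(\IH^k_{f+\frac{b+1}2-k}(X,B)\to \IH^k_{f+\frac{b-1}2-k}(X,B)\big),
& b\text{ odd},\\[4pt]
\IH^k_{f+\frac b2-k}(X,B), & b\text{ even}.
\end{cases}
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{HHM}}]\label{th:fc}
If $g$ is a fibred cusp metric, then for $0\le k\le n$ there is a natural
isomorphism
\[
L^2\calH^k(M,g)\cong
\Img\big(\IH^k_{\underline\frakm}(X,B)\to \IH^k_{\overline\frakm}(X,B)\big),
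\]
where $\underline\frakm=\lfloor f/2\rfloor$ and
$\overline\frakm=\lceil f/2\rceil-1$ are the two middle perversities.
\end{theorem}

The isomorphisms respect intersection pairings, so we also recover the
signature formula of \cite{HHM}.

\begin{corollary}\label{cor:sgn}
Suppose that $M$ is oriented and $4\mid n$. For either type of metric, the
$L^2$ signature of $M$ is the signature of the intersection form on
$\Img\big(\IH^{n/2}_{\underline\frakm}(X,B)\to
\IH^{n/2}_{\overline\frakm}(X,B)\big)$.
\end{corollary}

The difficulty in these theorems is that $d$ need not have closed range in
$L^2$. The proof in \cite{HHM} therefore passes to weighted $L^2$ spaces. To
move harmonic forms between different weights, it uses asymptotic expansions
and Fredholm properties of $d+\delta$, which come from the calculus of Mazzeo
and Melrose \cite{MM} and the parametrix of Vaillant \cite{Va}. In their work
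on a larger class of metrics, Kottke and Rochon \cite{KR} replace the Fredholm
step by a duality argument. They still use a parametrix to show that harmonic
forms decay faster than general $L^2$ forms.

Our proof does not change the weight, and the analysis on the end involves only
the equation $d\omega=0$. The main step, Proposition~\ref{pr:main}, writes
every smooth closed $L^2$ form as $\eta+d\xi$. Here $\eta$ is a cocycle in a
standard de Rham complex for intersection cohomology, and $\xi$ grows so slowly
that it produces no boundary term when paired with an $L^2$ form. The outside
results that we use are classical: the Kodaira decomposition, Hodge theory on
the closed manifold $F$, de Rham theory as in \cite{BT}, and the
sheaf-theoretic description of intersection cohomology \cite{GM}.

In \S2 we recall the two cohomology theories, and prove the standard facts
about intersection cohomology that we need. The brief \S3 explains the main
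step for a cylindrical end. The theorems are proved in \S4. In \S5 we compare
the proof with earlier ones and give the sources of its ingredients, and \S6
contains some examples.

\section{Cohomologies}

Coefficients are real, and forms are smooth unless they are general elements of
an $L^2$ space. We write $\Omega^*_0$ for forms with compact support. Set
$t=-\log x$. After rescaling $x$, we may assume that $M$ is the union of a
compact set and the end $E=[0,\infty)_t\times Y$. A form on $Y$ is identified
with its pullback to $E$. We fix a smooth function $\chi(t)$ which vanishes
near $t=0$ and equals $1$ for $t\ge1$.

\subsection{Hodge cohomology}

Since $g$ is complete, $L^2\calH^k(M,g)$ consists of the $L^2$ forms which are
closed and coclosed. Such forms are smooth. The Kodaira decomposition \cite{dR}
is the orthogonal splitting
\[
L^2\Omega^k(M,g)=L^2\calH^k(M,g)\oplus\overline{d\Omega_0^{k-1}(M)}
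\oplus\overline{\delta\Omega_0^{k+1}(M)}.
\]
Let $P$ be the projection onto the first summand. A closed $L^2$ form $\eta$ is
orthogonal to the third summand, so $\eta-P\eta$ lies in the second. If $M$ is
oriented, Stokes' theorem therefore gives
\begin{equation}\label{eq:P}
\int_M P\eta\wedge\sigma=\int_M\eta\wedge\sigma
\end{equation}
for closed $L^2$ forms $\eta$ and $\sigma$ of complementary degrees.

\subsection{Intersection cohomology}

Let $i:M\to X$ be the inclusion. For $0\le j\le f-1$, the group $\IH^*_j(X,B)$
is the intersection cohomology of $X$ for a perversity with value $j$ in
codimension $f+1$. By \cite{GM}, it is the hypercohomology of the truncated
complex $\tau_{\le f-1-j}Ri_*\RR$. Its local groups at a point of $B$ are thus
$H^k(F)$ for $k\le f-1-j$, and zero for larger $k$. Outside this range of $j$
one sets
\[
\IH^*_j(X,B)=H^*(M)\quad(j<0),\qquad
\IH^*_j(X,B)=H^*(X,B)=H_c^*(M)\quad(j\ge f).
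\]
The natural maps $\IH^*_j\to\IH^*_{j-1}$ come from the morphisms
$i_!\RR\to\tau_{\le0}Ri_*\RR\to\tau_{\le1}Ri_*\RR\to\cdots\to Ri_*\RR$.

We use the de Rham model of Goresky and MacPherson; see \cite{Br}, and
\cite{SA} for general perversities. Propositions~\ref{pr:deRham} and
\ref{pr:dual} below are known, and do not involve the metric. We include their
proofs for completeness.

For $q\ge0$, a form on $Y$ has \emph{vertical degree at most $q$} if
contracting it with any $q+1$ vectors tangent to a fibre gives zero. Let
$G_q\subset\Omega^*(Y)$ be the space of these forms, and let $G_q=0$ for $q<0$.
In a local trivialization with base coordinates $y$ and fibre coordinates $z$,
the condition is that each term contains at most $q$ of the $dz$'s.

\begin{definition}
For $q\in\ZZ$, let $A_q^*$ be the complex of forms on $M$ which, for large $t$,
are equal to a form $\gamma$ on $Y$ with $\gamma\in G_q$ and $d\gamma\in G_q$.
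\end{definition}

\begin{proposition}\label{pr:deRham}
There are natural isomorphisms $H^*(A_q)\cong\IH^*_{f-1-q}(X,B)$, under which
the inclusions $A_q\subset A_{q+1}$ induce the natural maps.
\end{proposition}

\begin{proof}
Imposing the defining condition locally near each point of $B$ gives a complex
of sheaves $\calA_q\subset i_*\Omega^*_M$ on $X$, with global sections $A_q$.
These sheaves are fine, because there are partitions of unity on $X$ whose
members are pulled back from $B$ for large $t$.

Let $V\subset B$ be open and diffeomorphic to $\RR^b$, so that
$\phi^{-1}(V)\cong V\times F$. Call $U=V\cup\big((T,\infty)\times V\times
F\big)\subset X$ a \emph{basic} open set. Let $W_q$ be the complex of forms
$\gamma$ on $V\times F$ such that $\gamma$ and $d\gamma$ have vertical degree
at most $q$. Evaluation at $t=\infty$ is a map $\calA_q(U)\to W_q$, split by
pullback. Its kernel consists of the forms vanishing near $V$, and is
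contracted by $-\int_t^\infty\iota_{\del_t}$. Next, the homotopy operator of
the Poincar\'e lemma in $V$ preserves vertical degree, and so, by the homotopy
formula, it preserves $W_q$. It retracts $W_q$ onto $\tau_{\le q}\Omega^*(F)$,
the complex consisting of the forms on $F$ of degree less than $q$ and the
closed $q$-forms. Hence
\begin{equation}\label{eq:local}
H^k(\calA_q(U))=
\begin{cases}
H^k(U\cap M)=H^k(F), & k\le q,\\
0, & k>q.
\end{cases}
\end{equation}
For $q\ge0$, the inclusion in $i_*\Omega^*_M$ thus identifies $\calA_q$, up to
quasi-isomorphism, with $\tau_{\le q}Ri_*\RR$. This is all of $Ri_*\RR$ when
$q\ge f$. For $q<0$ we have $\calA_q=i_!\Omega_M^*$ and $A_q=\Omega^*_0(M)$.
\end{proof}

\begin{proposition}\label{pr:dual}
If $M$ is oriented and $q+q'=f-1$, then
$(\eta,\sigma)\mapsto\int_M\eta\wedge\sigma$ is a perfect pairing between the
finite dimensional spaces $H^k(A_q)$ and $H^{n-k}(A_{q'})$.
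\end{proposition}

\begin{proof}
A nonzero form of top degree on $Y$ has vertical degree $f$. So a product of
sections of $\calA_q$ and $\calA_{q'}$ vanishes near $B$ if its degree is $n-1$
or $n$. By Stokes' theorem, integration therefore defines a map
\begin{equation}\label{eq:PD}
H^k(\calA_q(U))\longrightarrow H_c^{n-k}(U,\calA_{q'})^*
\end{equation}
for every open $U\subset X$. For $U\subset M$ it is an isomorphism, by ordinary
Poincar\'e duality.

If $U$ is basic, evaluation at $t=\infty$ gives an exact sequence
\[
0\to\Omega_0^*(U\cap M)\to\Gamma_c(U,\calA_{q'})\to
W_{q'}\cap\Omega^*_0(V\times F)\to0 .
\]
The operators in the compactly supported Poincar\'e lemma for $V$ also preserve
vertical degree. The cohomology of the last complex in degree $b+j$ is
therefore $H^j(F)$ for $j\le q'$, and zero for $j>q'$. The connecting map is
the wedge product with a generator of $H^1_c((T,\infty))$, so for $j\le q'$ it
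is an isomorphism onto $H_c^{b+j+1}(U\cap M)$. Taking $j=f-k$, we find that
$H_c^{n-k}(U,\calA_{q'})$ equals $H_c^{n-k}(U\cap M)$ for $k\le q$ and vanishes
for $k>q$. By \eqref{eq:local} and duality on $U\cap M$, the map \eqref{eq:PD}
is again an isomorphism.

Now cover $X$ by $M$ and the basic sets, with $T=0$, over a finite good cover
of $B$. Every nonempty intersection of these sets is basic or contained in $M$,
and has finite dimensional cohomology. The Mayer--Vietoris sequences and the
five lemma complete the proof, as in \cite[\S5]{BT}.
\end{proof}

\section{Nonfibred ends}

This section is only a guide to the next one. Suppose that the end is
cylindrical, and that $\omega=\alpha(t)+dt\wedge\beta(t)$ is closed and in
$L^2$. By the Cauchy--Schwarz inequality, $\zeta(t)=\int_0^t\beta(s)\,ds$ has
norm $O(\sqrt t)$ in $L^2(Y)$. It need not be square integrable on $E$.
However, the norm of any $L^2$ form is $o(1/\sqrt t)$ along some sequence of
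slices $\{t\}\times Y$, so $\zeta$ produces no boundary term when paired with
such a form. The difference $\omega-d\zeta=\alpha(0)$ is independent of $t$.

On a fibred end, the components of different vertical degrees carry different
exponential weights, and those with growing weight must be integrated from
$t=\infty$. Two things then need attention. The improper integral must be
smooth on $Y$, and the remaining translation invariant form must be corrected
so that it has the right vertical degree. These are the purposes of
Propositions~\ref{pr:smooth} and \ref{pr:closed}.

\section{Fibred ends}

\subsection{Norms and integration by parts}

Split $TY$ into the vertical bundle and its $\kappa$-orthogonal complement. For
large $t$, the horizontal part of $e^{-2t}\kappa$ is small compared with
$\phi^*h$. We may therefore discard the horizontal part of $\kappa$ without
changing the quasi-isometry classes of
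\[
g_\fc=dt^2+\phi^*h+e^{-2t}\kappa,\qquad g_\fb=e^{2t}g_\fc .
\]
Let $\|\cdot\|$ be the $L^2$ norm on $(Y,\phi^*h+\kappa)$. The splitting
decomposes a form on $Y$ orthogonally as $\gamma=\sum_{j=0}^f\gamma_j$, where
$\gamma_j$ has exactly $j$ vertical factors. We write $\gamma_{\le q}$ and
$\gamma_{>q}$ for the partial sums, so that $G_q=\{\gamma:\gamma_{>q}=0\}$.

For $c\in\RR$ and a form $u$ which equals $\alpha(t)+dt\wedge\beta(t)$ on $E$,
put
\[
|u|_{c,t}^2=\sum_{j=0}^f e^{2(j-c)t}
\big(\|\alpha_j(t)\|^2+\|\beta_j(t)\|^2\big).
\]
We write $u\in L^2_c$ if $\int_0^\infty|u|_{c,t}^2\,dt<\infty$. For $g_\fc$,
each vertical factor contributes $e^{2t}$ to the squared pointwise norm, and
the volume density contributes $e^{-ft}$. Passing to $g_\fb$ multiplies the
integrand for a $k$-form by $e^{(n-2k)t}$. Thus a smooth $k$-form lies in
$L^2\Omega^k(M,g)$ if and only if it lies in $L^2_{c_k}$, where
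\begin{equation}\label{eq:ck}
c_k=\begin{cases}
f/2 & \text{for a fibred cusp metric},\\
k-(b+1)/2 & \text{for a fibred boundary metric}.
\end{cases}
\end{equation}
In both cases $c_k+c_{n-k}=f$.

\begin{definition}
A form $\xi$ is \emph{$c$-moderate} if $\int_0^T|\xi|_{c,t}^2\,dt=O(T^2)$ as
$T\to\infty$.
\end{definition}

The $c$-moderate forms make up a vector space. It contains $L^2_c$, and all
forms with $|\xi|_{c,t}=O(\sqrt t)$. Directly from the definitions,
\begin{equation}\label{eq:Aq}
\text{elements of $A_q$ lie in $L^2_c$ if $q<c$, and are $c$-moderate if
$q\le c$.}
\end{equation}

\begin{proposition}\label{pr:stokes}
Let $M$ be oriented, let $\xi$ be a $c$-moderate $(k-1)$-form, and let
$\sigma\in L^2_{f-c}$ be a closed $(n-k)$-form. If $d\xi\wedge\sigma$ is
integrable, then $\int_Md\xi\wedge\sigma=0$.
\end{proposition}

\begin{proof}
By Stokes' theorem, the integral is the limit as $t\to\infty$ of
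$I(t)=\int_{\{t\}\times Y}\xi\wedge\sigma$. In $I(t)$, a component with $j$
vertical factors pairs only with one having $f-j$, and the corresponding
weights $e^{(j-c)t}$ and $e^{(c-j)t}$ cancel. Hence
$|I(t)|\le|\xi|_{c,t}\,|\sigma|_{f-c,t}$, and the Cauchy--Schwarz inequality
gives
\[
\frac1T\int_T^{2T}|I(t)|\,dt\le
C\Big(\int_T^{2T}|\sigma|_{f-c,t}^2\,dt\Big)^{1/2}\longrightarrow0 .
\]
So the limit is zero.
\end{proof}

\subsection{Two facts about fibrations}

Both facts concern only the closed manifold $Y$. The first is a version of de
Rham's regularization \cite{dR} which respects the fibration. The idea goes
back to Sarkaria's work on transitive foliations \cite{Sa}.

\begin{proposition}\label{pr:smooth}
There are operators $S$ and $K$ on $\Omega^*(Y)$, of degrees $0$ and $-1$, such
that $1-S=dK+Kd$. Both are bounded for the $L^2$ norm and preserve every $G_q$,
and $S$ is bounded from $L^2$ to $\calC^m$ for every $m$.
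\end{proposition}

\begin{proof}
Choose vector fields $Z_1,\dots,Z_N$ which span every tangent space of $Y$,
each of them either vertical or a lift of a vector field on $B$. For
$a\in\RR^N$, let $\psi_a$ be the time one flow of $Z_a=\sum a_iZ_i$. Since
$Z_a$ projects to $B$, the map $\psi_a$ takes fibres to fibres. We have
$\del_{a_i}\psi_a(y)|_{a=0}=Z_i(y)$, so
\[
D\times Y\to Y\times Y,\qquad(a,y)\mapsto(y,\psi_a(y)),
\]
is a submersion for a small ball $D$ about $0$. Take
$\rho\in\calC_0^\infty(D)$ with integral $1$, and set
\[
S=\int_D\rho(a)\,\psi_a^*\,da,\qquad
K=-\int_D\int_0^1\rho(a)\,\psi_{sa}^*\,\iota_{Z_a}\,ds\,da .
\]
Cartan's formula gives $1-S=dK+Kd$. The pullbacks and contractions here are
uniformly bounded on $L^2$ and preserve $G_q$, so the same holds for $S$ and
$K$. The Schwartz kernel of $S$ is obtained by integrating a smooth compactly
supported section along the fibres of the submersion above. It is therefore
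smooth, which gives the last assertion.
\end{proof}

Regarding the $Z_i$ as vector fields on $E$, we obtain operators on
$\Omega^*(E)$ from the same formulas. They again satisfy $1-S=dK+Kd$, and they
send $\alpha+dt\wedge\beta$ to $S\alpha+dt\wedge S\beta$ and
$K\alpha-dt\wedge K\beta$. They do not raise vertical degree, and for $t\ge0$
the weight $e^{(j-c)t}$ is nondecreasing in $j$. Consequently
\begin{equation}\label{eq:SK}
|Su|_{c,t}+|Ku|_{c,t}\le C\,|u|_{c,t},
\end{equation}
with $C$ independent of $t\ge0$.

\begin{proposition}\label{pr:closed}
The subspace $G_q+dG_q$ is closed in $\Omega^*(Y)$ for the $\calC^\infty$
topology.
\end{proposition}

\begin{proof}
We may assume that $q\ge0$. Fix a metric on $F$, and let $Q$ be $\delta_F$
composed with the Green operator. Then $Q$ is continuous on $\Omega^*(F)$, and
$d_FQd_F=d_F$. Take a finite partition of unity $\{\rho_i\}$ on $B$,
subordinate to coordinate charts $V_i$ over which $\phi$ is trivialized. On
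$V_i\times F$, write forms as $\sum_I\gamma_I(y)\wedge dy^I$ with
$\gamma_I(y)\in\Omega^*(F)$, and let $d_F$ and $Q$ act on the coefficients
$\gamma_I$. Let $Q_i$ apply $Q$ to the degree $q+1$ part of each coefficient
and discard the other parts. The operator $J=\sum\rho_iQ_i$ is continuous on
$\Omega^*(Y)$, takes values in $G_q$, and vanishes on $G_q$.

Let $\nu\in G_q$, and let $\nu'$ be the part of $\nu|_{V_i\times F}$ whose
coefficients have degree $q$. Differentiation in $y$ does not raise vertical
degree, so modulo $G_q$,
\[
d(\rho_iQ_i\,d\nu)\equiv\rho_i\,d_FQd_F\nu'=\rho_i\,d_F\nu'\equiv\rho_i\,d\nu .
\]
Summing over $i$ gives $(1-dJ)d\nu\in G_q$. Hence $1-dJ$ maps $G_q+dG_q$ into
$G_q$. Conversely, if $(1-dJ)\gamma\in G_q$, then $\gamma\in G_q+dG_q$. Thus
$G_q+dG_q$ is the preimage of the closed subspace $G_q$ under the continuous
map $1-dJ$.
\end{proof}

\subsection{Closed $L^2$ forms}

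\begin{proposition}\label{pr:main}
Let $c\in\RR$ and $q=\lfloor c\rfloor$. Every closed $k$-form $\omega\in L^2_c$
on $M$ can be written as
\[
\omega=\eta+d\xi,
\]
where $\eta\in A^k_q$ is closed and $\xi$ is $c$-moderate.
\end{proposition}

\begin{proof}
On $E$ we have $\omega=S\omega+dK\omega$, and both $S\omega$ and $K\omega$ lie
in $L^2_c$ by \eqref{eq:SK}. Write $S\omega=\alpha(t)+dt\wedge\beta(t)$, and
put $\lambda=q+1-c>0$. Since $S$ preserves $G_q$, we have
$(Sv)_{>q}=(S(v_{>q}))_{>q}$ for every form $v$ on $Y$. The components of
$\omega$ with $j>q$ carry weights $e^{(j-c)t}\ge e^{\lambda t}$, so the
smoothing property of $S$ gives
\begin{equation}\label{eq:high}
\|\alpha_{>q}(t)\|_{\calC^m}+\|\beta_{>q}(t)\|_{\calC^m}
\le C_m\,e^{-\lambda t}\,|\omega|_{c,t}\qquad\text{for every }m.
\end{equation}
The right side is integrable in $t$. Therefore
\[
\zeta(t)=\int_0^t\beta_{\le q}(s)\,ds-\int_t^\infty\beta_{>q}(s)\,ds
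\]
is a smooth form on $E$, with $\del_t\zeta=\beta$, and $\zeta_{>q}(t)\to0$ in
$\calC^\infty$ as $t\to\infty$. The ratio $e^{(j-c)(t-s)}$ of the weights at
$t$ and at $s$ is at most $1$ in the first integral, and at most
$e^{-\lambda(s-t)}$ in the second. By the Cauchy--Schwarz inequality,
\[
|\zeta|_{c,t}\le\int_0^t|S\omega|_{c,s}\,ds
+\int_t^\infty e^{-\lambda(s-t)}|S\omega|_{c,s}\,ds\le C(\sqrt t+1).
\]
So $\zeta$ is $c$-moderate.

The form $\gamma=S\omega-d\zeta=\alpha(t)-d_Y\zeta(t)$ is closed and has no
$dt$ component. It is therefore a closed form on $Y$, independent of $t$.
Choose $t_i\to\infty$ with $|\omega|_{c,t_i}\to0$. Then $\alpha_{>q}(t_i)\to0$
in $\calC^\infty$ by \eqref{eq:high}, and the same holds for $\zeta_{>q}(t_i)$,
so
\[
\gamma=\lim_{i\to\infty}
\Big(\alpha_{\le q}(t_i)-d_Y\big(\zeta_{\le q}(t_i)\big)\Big)
\quad\text{in }\calC^\infty .
\]
By Proposition~\ref{pr:closed}, $\gamma=\gamma'+d\theta$ with
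$\gamma',\theta\in G_q$. The form $\gamma'$ is closed, and $|\theta|_{c,t}$ is
bounded because $q\le c$. We have shown that
\[
\omega=\gamma'+d(K\omega+\zeta+\theta)\quad\text{on }E .
\]
Now take $\xi=\chi\,(K\omega+\zeta+\theta)$, extended by zero to $M$, and
$\eta=\omega-d\xi$.
\end{proof}

\subsection{Hodge theorems for fibred boundary and fibred cusp metrics}

The two types of metric can be treated together. With $c_k$ as in
\eqref{eq:ck}, let
\[
r_k=\lceil c_k\rceil-1,\qquad q_k=\lfloor c_k\rfloor .
\]
These are the largest integers satisfying $r_k<c_k$ and $q_k\le c_k$. By
\eqref{eq:Aq}, the space $Z^k$ of closed $k$-forms in $A_{r_k}$ is contained in
$L^2\Omega^k(M,g)$. Since $c_k+c_{n-k}=f$,
\begin{equation}\label{eq:compl}
q_k+r_{n-k}=f-1 .
\end{equation}

\begin{theorem}\label{th:both}
Let $g$ be a fibred boundary or fibred cusp metric. The harmonic projection
$P:Z^k\to L^2\calH^k(M,g)$ is onto, and $P\eta\mapsto[\eta]$ is a well-defined
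isomorphism
\[
\Phi:L^2\calH^k(M,g)\longrightarrow
\Img\big(H^k(A_{r_k})\to H^k(A_{q_k})\big).
\]
\end{theorem}

\begin{proof}
Suppose first that $M$ is oriented. Given $\omega\in L^2\calH^k$, write
$\omega=\eta+d\xi$ as in Proposition~\ref{pr:main}, with $c=c_k$, and set
$\Phi(\omega)=[\eta]\in H^k(A_{q_k})$. If $\sigma\in Z^{n-k}$, then
$\omega\wedge\sigma$ is integrable and $\eta\wedge\sigma$ has compact support.
Proposition~\ref{pr:stokes} then gives
\begin{equation}\label{eq:periods}
\int_M\eta\wedge\sigma=\int_M\omega\wedge\sigma
\qquad\text{for all }\sigma\in Z^{n-k}.
\end{equation}
By \eqref{eq:compl} and Proposition~\ref{pr:dual}, these numbers determine
$[\eta]$. So $\Phi:L^2\calH^k\to H^k(A_{q_k})$ is well defined and linear.

If $\Phi(\omega)=0$, then $\eta=d\mu$ with $\mu\in A_{q_k}$. Thus
$\omega=d(\mu+\xi)$, and $\mu+\xi$ is $c_k$-moderate by \eqref{eq:Aq}. The form
$*\omega$ is closed and square integrable, so it lies in $L^2_{f-c_k}$.
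Proposition~\ref{pr:stokes} gives $\int_M\omega\wedge*\omega=0$. Hence $\Phi$
is injective in every degree, and $L^2\calH^k$ is finite dimensional.

If $\eta\in Z^k$, then \eqref{eq:P} and \eqref{eq:periods} show that
$\Phi(P\eta)$ and $[\eta]$ have the same pairing with every
$\sigma\in Z^{n-k}$. Hence $\Phi(P\eta)=[\eta]$, and $\Phi$ maps $P(Z^k)$ onto
the image in the statement.

It remains to show that $P(Z^k)$ is all of $L^2\calH^k$. Suppose that
$\omega\in L^2\calH^k$ is orthogonal to $P(Z^k)$. Then it is orthogonal to
$Z^k$, which means that $\int_M*\omega\wedge\sigma=0$ for all $\sigma\in Z^k$.
By \eqref{eq:periods} in degree $n-k$, we get $\Phi(*\omega)=0$. So $\omega=0$
by injectivity.

If $M$ is not orientable, apply the above to its orientation double cover,
whose boundary also fibres over $B$. The projection $P$ and the inclusions of
the complexes $A_q$ commute with the deck involution, and hence so does $\Phi$.
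The forms on $M$ are the invariant forms on the cover. Taking invariants under
an involution commutes with taking cohomology and images, so the theorem for
$M$ follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:fb} and \ref{th:fc}]
By Theorem~\ref{th:both} and Proposition~\ref{pr:deRham},
\[
L^2\calH^k(M,g)\cong\Img\big(\IH^k_{f-\lceil c_k\rceil}(X,B)\to
\IH^k_{f-1-\lfloor c_k\rfloor}(X,B)\big).
\]
For a fibred cusp metric $c_k=f/2$, and the two indices are
$\lfloor f/2\rfloor$ and $\lceil f/2\rceil-1$. For a fibred boundary metric
$c_k=k-(b+1)/2$. If $b$ is odd, the indices are $f+\frac{b+1}2-k$ and
$f+\frac{b-1}2-k$. If $b$ is even, both equal $f+\frac b2-k$, and the map is
the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sgn}]
For both types of metric $c_{n/2}=f/2$. If $\eta,\eta'\in Z^{n/2}$, then two
applications of \eqref{eq:P} give
$\int_MP\eta\wedge P\eta'=\int_M\eta\wedge\eta'$. So $\Phi$ identifies the two
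intersection forms.
\end{proof}

\section{Relationship to other works}

\noindent{\bf The proof of Hausel, Hunsicker and Mazzeo.}
The argument in \cite{HHM} has two parts. The first identifies weighted $L^2$
cohomology, at noncritical weights, with intersection cohomology, using
Zucker's K\"unneth theorem. The second compares harmonic forms with weighted
cohomology. It uses the splitting of $d+\delta$ by fibre harmonic forms, the
indicial roots of the resulting operator, and the parametrix of \cite{Va}. The
same scheme is followed by Gell-Redman and Rochon \cite{GR} for certain
foliated ends, and by Hunsicker \cite{Hu} for weighted harmonic forms. Here the
first part is replaced by the classical de Rham model of \S2.2, and the second
by \S4. The microlocal method also yields asymptotic expansions of harmonic
forms. These are not part of Theorems~\ref{th:fb} and \ref{th:fc}, and our
argument does not give them.

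\medskip
\noindent{\bf The argument of Kottke and Rochon.}
The closest predecessor of the proof of Theorem~\ref{th:both} is in \cite{KR}.
Kottke and Rochon map cohomology into the space of harmonic forms, as we do
with $P$. They prove injectivity by duality, following Segal and Selby
\cite{SS}. Their surjectivity comes from the improved decay of harmonic forms,
which is proved with a pseudodifferential calculus. Propositions
\ref{pr:stokes} and \ref{pr:main} remove the need for that decay: they show
that a harmonic form is determined by its pairings with $Z^{n-k}$, and
surjectivity of $P$ is the dual statement.

\medskip
\noindent{\bf Other approaches.}
Carron computed the Hodge cohomology of manifolds with flat ends in \cite{Ca1}.
His almost closed range condition \cite{Ca2} also handles the failure of closed
range by allowing primitives slightly outside $L^2$. Foscolo, Haskins and
Nordstr\"om \cite{FHN} give an independent calculation for ALC ends, where the
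fibre is a circle, and their proof extends to Seifert fibrations.

\medskip
\noindent{\bf Sources of the ingredients.}
Integrating radially from one end or the other, according to degree, is the
standard device for cones and warped products in the work of Cheeger \cite{Ch}
and Zucker \cite{Z}. Proposition~\ref{pr:stokes} is a variant of the linear
growth argument which Jost and Zuo \cite{JZ} and Hitchin \cite{Hi} use to
extend Gromov's vanishing theorem \cite{Gr}. The complexes $A_q$ and the
operator $S$ have the origins indicated in \S2.2 and \S4.2. The contribution of
this paper is Proposition~\ref{pr:main}, for an arbitrary fibration and
including the critical weights $c\in\ZZ$, and the observation that it suffices
for the Hodge theorems.

\section{Examples}

\subsection{Cylindrical and conical ends}

Let $F$ be a point. Then $H^*(A_q)$ is $H^*_c(M)$ for $q<0$ and $H^*(M)$ for
$q\ge0$. For a cylindrical end $c_k=0$, so Theorem~\ref{th:both} gives
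$\Img(H^k_c(M)\to H^k(M))$ in every degree, as in \cite{APS}. For a conical end
$c_k=k-n/2$. We obtain $H^k_c(M)$ for $k<n/2$, the same image for $k=n/2$, and
$H^k(M)$ for $k>n/2$.

\subsection{The Taub--NUT metric}

Here $M=\RR^4$, the map $\phi$ is the Hopf fibration, and $X=\CC P^2$. We have
$c_2=1/2$ and $r_2=q_2=0$, so $L^2\calH^2\cong H^2(\CC P^2)$. As recalled in
\cite[\S7]{HHM}, this space is spanned by $\omega=d(V^{-1}\vartheta)$, where
$\vartheta$ is the Hopf connection form and $V=1+2mx$ is the Gibbons--Hawking
potential. The primitive $V^{-1}\vartheta$ is not $\frac12$-moderate, since its
norm on slices grows like $e^{t/2}$. A decomposition as in
Proposition~\ref{pr:main} is
\[
\eta=d(\chi\vartheta),\qquad\xi=(V^{-1}-\chi)\vartheta .
\]
Indeed, $|\xi|_{1/2,t}=O(e^{-t/2})$, and near infinity $\eta=d\vartheta$ is
pulled back from $S^2$. Since
$\int_M\eta\wedge\eta=\pm\int_{S^3}\vartheta\wedge d\vartheta\ne0$, the class
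$\Phi(\omega)=[\eta]$ spans $H^2(\CC P^2)$.

\end{document}
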